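\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}{Remark}[section]
\newcommand{\SO}{\mathrm{SO}_n\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\title{Body-attitude coordination in arbitrary dimension:\\
a short derivation from second moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a kinetic model of agents that align their body frames in dimension
$n\geq 3$. Degond, Diez and Frouvelle found its formal hydrodynamic limit by
using representation theory to compute third moments of the von Mises
distribution on the rotation group. We give a short proof of their whole
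theorem, explicit coefficients included. If the first moment equation is kept in
divergence form, the limit system can be read off from the second moments, which
follow from an elementary symmetry argument. The proof is the same in every
dimension. It quotes only the Weyl integration formula, which serves in the last
step to write averages of traces as integrals over angles.
\end{abstract}

\section{Introduction}

Large groups of moving agents can organize themselves through local alignment.
In the Vicsek model \cite{Vicsek}, the quantity being aligned is the direction
of motion. In the model of \cite{DFM}, it is a whole orthonormal frame, the body
attitude, which is an element of the rotation group $\SO$. Such systems have
particle, kinetic and hydrodynamic descriptions. Since alignment does not
conserve momentum, the passage from the second description to the third relies
on the generalized collision invariants of Degond and Motsch \cite{DM}; see also
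\cite{DiM} for a Vicsek model with jumps.

For body attitudes in dimension $3$, this passage was carried out in
\cite{DDFM,DFM,DFMT18,DFMT19} with the help of the Rodrigues formula or of
quaternions. The limit is known as the Self-Organized Hydrodynamics for Body
orientation (SOHB). Degond, Diez and Frouvelle \cite[Theorem 3.1]{DDF} derived
it from a BGK equation in every dimension $n\geq3$. They differentiate the
equilibrium distribution under the integral sign, and so have to determine a
tensor of third moments on $\SO$. To do this, they decompose
$\mathrm{Sym}^2(\Lambda^2\mathbb C^n)$ into irreducible representations, compute
the relevant projections, and examine the dimensions $3\leq n\leq 8$ separately.
They also outline an entry-by-entry computation of the same tensor for large $n$
\cite[Remark 9.1]{DDF}. The later treatment of the Fokker--Planck model
\cite{DF}, whose formulas for the coefficients generalize those of \cite{DDF},
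uses representation theory as well.

In this paper we prove the theorem of \cite{DDF} without determining that
tensor. We integrate over the group first and differentiate in space and time
afterwards. The flux of the first moment is a second moment, so it depends on
just three scalars, and the product rule turns the first moment equation into
the SOHB equation. The coefficients come out as ratios of second to first
moments. One differentiation of the moment formulas along the group shows that
they are the coefficients of \cite{DDF}.

Several ingredients are borrowed. The cancellation of the singular term is that
of \cite{DDF}, as is the variance argument for the monotonicity of the order
parameter. The second moment formula is the classical description of isotropic
tensors of rank four \cite{Jeffreys}. Second moments on $\SO$ were computed by
elementary changes of variables for $n\neq4$ in \cite[Section 3]{DDFM}, and
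conjugation by reflections is used for $n=4$ in \cite{DDF}. Identities obtained
by differentiating along the group are known as Schwinger--Dyson equations (see
e.g.\ \cite{Chatterjee}). Finally, following the work \cite{MN} on the Vicsek
case, the SOHB system was shown in \cite{DFMT22} to be a relaxation limit of a
conservative system. Our Lemma \ref{lem:orient} is a computation of the same
kind, applied to the exact moment equation of the kinetic model. Our
contribution is to combine these ideas into a derivation that avoids the third
moment tensor. No result of these works is assumed.

Section \ref{sec:model} recalls the kinetic model and Section \ref{sec:result}
states the theorem. The proof is in Section \ref{sec:proof}, and Section
\ref{sec:conclusion} concludes. The appendices contain the statement of Weyl's
formula and the proofs of two lemmas on moments.

\section{Modelling context}\label{sec:model}

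Let $(e_1,\dots,e_n)$ be the canonical basis of $\mathbb R^n$. Matrices are
paired by $A\cdot B=\Tr(A^TB)$. Integrals in $dA$ are taken over $\SO$ with
respect to its Haar probability measure. Given $\kappa>0$, the von Mises
distribution centered at $\Theta\in\SO$ is the probability density
\[
M_\Theta(A)=\frac1Z\,e^{\kappa\,\Theta\cdot A},\qquad
Z=\int e^{\kappa\Tr A}\,dA .
\]
To a distribution $f(x,A,t)\geq0$ of agents with position $x\in\mathbb R^n$ and
attitude $A\in\SO$, we associate
\[
\rho_f=\int f\,dA,\qquad J_f=\int A\,f\,dA,\qquad
\Theta_f\in\operatorname*{arg\,max}_{A\in\SO}\,A\cdot J_f .
\]
An agent travels with velocity $Ae_1$ and, at random times, draws a new attitude
from $M_{\Theta_f}$. At the hydrodynamic scale this is described by the BGK
equation \cite[Section 2]{DDF}
\begin{equation}\label{eq:BGK}
\partial_tf^\eps+(Ae_1\cdot\nabla_x)f^\eps
=\frac1\eps\big(\rho_{f^\eps}M_{\Theta_{f^\eps}}-f^\eps\big).
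\end{equation}

Throughout \cite{DDF}, first moments are assumed to be nonsingular matrices,
which excludes vacuum. Of this standing assumption we keep only the positivity
of the limit density. If the maximizer defining $\Theta_{f^\eps}$ is not unique,
any choice will do.

\section{Main result and discussion}\label{sec:result}

For vectors or vector fields $a$ and $b$, we write
\[
a\otimes b=ab^T,\qquad a\wedge b=a\otimes b-b\otimes a,\qquad
(\nabla_x\wedge a)_{ij}=\partial_{x_i}a_j-\partial_{x_j}a_i .
\]
Let $p=\lfloor n/2\rfloor$, so that $n-2p\in\{0,1\}$. For
$\theta\in[0,2\pi]^p$, set
\[
C_n^{(k)}=n-2p+2\sum_{j=1}^p\cos k\theta_j,\qquad
u_n=\prod_{1\leq j<k\leq p}(\cos\theta_j-\cos\theta_k)^2\,
\prod_{j=1}^p(1-\cos\theta_j)^{n-2p},
\]
and for a function $g$ of $\theta$, set
\[
I[g]=\int_{[0,2\pi]^p}g\,\exp\big(\kappa C_n^{(1)}\big)\,u_n\,d\theta .
\]
The weight $u_n$ of \cite{DDF} carries an extra constant factor, which cancels
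in all the ratios below.

The theorem is formal in the usual sense: convergence is assumed and the limit
is identified. In \cite{DDF} the convergence may be taken as smooth as the proof
requires. The following is enough here.
\begin{itemize}
\item[(H)] The functions $f^\eps$ and $f$, and their first derivatives in
$(x,t)$, are continuous. At each $(x,t)$,
$(f^\eps,\partial_tf^\eps,\nabla_xf^\eps)\to(f,\partial_tf,\nabla_xf)$ uniformly
in $A$ as $\eps\to0$, and $\rho_f>0$.
\end{itemize}

\begin{theorem}[{\cite[Theorem 3.1]{DDF}}]\label{thm:main}
Let $n\geq3$, and let $f^\eps$ be solutions of \eqref{eq:BGK} converging to $f$
in the sense of \textup{(H)}. Then $f=\rho M_\Theta$, where
$(\rho,\Theta)\colon\mathbb R^n\times(0,\infty)\to(0,\infty)\times\SO$ satisfies
\begin{align}
&\partial_t\rho+\nabla_x\cdot(c_1\rho\,\Omega_1)=0,\label{eq:mass}\\
&\rho\,(\partial_t+c_2\,\Omega_1\cdot\nabla_x)\Theta=\mathbb W\Theta.
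\label{eq:orient}
\end{align}
Here $\Omega_k=\Theta e_k$ and
\[
\mathbb W=F\wedge\Omega_1-c_4\rho\,\nabla_x\wedge\Omega_1,\qquad
F=-c_3\nabla_x\rho-c_4\rho\,r,\qquad
r=\sum_{k=1}^n(\nabla_x\cdot\Omega_k)\Omega_k .
\]
The coefficients are
\begin{align}
c_1&=\frac{I[C_n^{(1)}]}{n\,I[1]},&
c_2&=\frac{I\big[2C_n^{(3)}-nC_n^{(1)}C_n^{(2)}+(n^2-2)C_n^{(1)}\big]}
{n(n^2-4)\,I\big[1-\frac1nC_n^{(2)}\big]},\label{eq:c12}\\
c_3&=\frac1{2\kappa},&
c_4&=\frac{I\big[C_n^{(3)}-\frac2nC_n^{(1)}C_n^{(2)}+C_n^{(1)}\big]}
{2(n^2-4)\,I\big[1-\frac1nC_n^{(2)}\big]}.\label{eq:c34}
\end{align}
Moreover, $\kappa\mapsto c_1(\kappa)$ is a strictly increasing bijection from
$[0,\infty)$ onto $[0,1)$. In particular, $c_1(0)=0$ and $c_1(\kappa)\to1$ as
$\kappa\to\infty$.
\end{theorem}

The proof first produces shorter expressions for the coefficients. Write
$\langle\varphi\rangle=\int\varphi\,M_{\Id}\,dA$ and $\tau_k=\Tr(A^k)$, and let
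\begin{equation}\label{eq:abc}
\alpha=\langle A_{11}A_{22}\rangle,\qquad
\beta=\langle A_{12}A_{12}\rangle,\qquad
\gamma=\langle A_{12}A_{21}\rangle .
\end{equation}
Then
\begin{equation}\label{eq:short}
c_1=\frac{\langle\tau_1\rangle}{n},\qquad c_2=\frac{\alpha}{c_1},\qquad
c_3=\frac{\beta-\gamma}{2c_1},\qquad c_4=-\frac{\gamma}{2c_1}.
\end{equation}
It was observed in \cite{DDF} that one coefficient, $c_4$, governs both of the
terms in $\mathbb W$ that involve gradients of the attitude. The proof explains
this: both come from the product rule applied to a single term of the flux,
$\gamma\rho\,\Theta_{i1}\Theta_{kj}$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We take \eqref{eq:short} as the definition of $c_1,\dots,c_4$. Formulas
\eqref{eq:c12} and \eqref{eq:c34} are established at the end, in Lemma
\ref{lem:coeff}.

\subsection{Limit $\eps\to0$}

We begin with the moments of the equilibria. They are computed in Appendix
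\ref{app:moments}.

\begin{lemma}\label{lem:moments}
\textup{(i)} For all $\kappa\geq0$ and $\Theta\in\SO$,
\begin{align}
\int A\,M_\Theta\,dA&=c_1\Theta,\label{eq:m1}\\
\int A_{ij}A_{k\ell}\,M_\Theta\,dA
&=\alpha\,\Theta_{ij}\Theta_{k\ell}+\beta\,\delta_{ik}\delta_{j\ell}
+\gamma\,\Theta_{i\ell}\Theta_{kj}.\label{eq:m2}
\end{align}
\textup{(ii)} The map $\kappa\mapsto c_1(\kappa)$ is a strictly increasing
bijection from $[0,\infty)$ onto $[0,1)$. In particular, $c_1>0$ when
$\kappa>0$.
\end{lemma}

\begin{proposition}\label{prop:limit}
Under \textup{(H)}, we have $f=\rho M_\Theta$, with $\rho>0$ and $\Theta\in\SO$
of class $C^1$. Equation \eqref{eq:mass} holds, and $X\Theta^T$ is symmetric,
where
\begin{equation}\label{eq:X}
X_{ij}=c_1\partial_t(\rho\,\Theta_{ij})+\sum_{k=1}^n\partial_{x_k}
\Big[\rho\big(\alpha\,\Theta_{ij}\Theta_{k1}+\beta\,\delta_{ik}\delta_{j1}
+\gamma\,\Theta_{i1}\Theta_{kj}\big)\Big].
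\end{equation}
\end{proposition}

\begin{proof}
Write $\rho^\eps,J^\eps,\Theta^\eps$ for
$\rho_{f^\eps},J_{f^\eps},\Theta_{f^\eps}$, and let $\rho=\rho_f$. At each
$(x,t)$, \eqref{eq:BGK} and (H) give
\[
\rho^\eps M_{\Theta^\eps}
=f^\eps+\eps\,(\partial_t+Ae_1\cdot\nabla_x)f^\eps\longrightarrow f
\quad\text{uniformly in }A.
\]
By \eqref{eq:m1}, it follows that $c_1\rho^\eps\Theta^\eps\to J_f$. Since
$\rho^\eps\to\rho>0$, the rotations $\Theta^\eps$ converge to
$\Theta:=J_f/(c_1\rho)$. Thus $\Theta\in\SO$ and $f=\rho M_\Theta$. Both $\rho$
and $\Theta$ are $C^1$ by (H).

The right-hand side of \eqref{eq:BGK} has zero integral over $\SO$. Hence
$\partial_t\rho^\eps+\nabla_x\cdot(J^\eps e_1)=0$, whose limit is
\eqref{eq:mass}.

Next, multiply \eqref{eq:BGK} by $A$ and integrate:
\[
X^\eps:=\int A\,(\partial_t+Ae_1\cdot\nabla_x)f^\eps\,dA
=\frac1\eps\big(c_1\rho^\eps\Theta^\eps-J^\eps\big).
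\]
For any antisymmetric $P$, the function
$s\mapsto(e^{sP}\Theta^\eps)\cdot J^\eps$ is maximal at $s=0$, so
$P\cdot\big(J^\eps(\Theta^\eps)^T\big)=0$. Therefore $J^\eps(\Theta^\eps)^T$ is
symmetric, and so is $X^\eps(\Theta^\eps)^T$. In the limit, $X\Theta^T$ is
symmetric, where
\[
X_{ij}=\partial_t\int A_{ij}\,f\,dA
+\sum_{k=1}^n\partial_{x_k}\int A_{ij}A_{k1}\,f\,dA .
\]
By \eqref{eq:m1} and \eqref{eq:m2}, this is \eqref{eq:X}.
\end{proof}

\begin{remark}
The symmetry of $X\Theta^T$ is the relation obtained in \cite{DDF} from the
generalized collision invariant $A\Theta^T-\Theta A^T$. The two proofs part at
the last display, where we leave the derivatives outside the integrals.
\end{remark}

\subsection{The fluid model}

\begin{lemma}\label{lem:orient}
The symmetry of $X\Theta^T$ is equivalent to \eqref{eq:orient}.
\end{lemma}

\begin{proof}
Let $D\Omega_1$ be the Jacobian matrix,
$(D\Omega_1)_{ik}=\partial_{x_k}\Theta_{i1}$. By the product rule, the $j$-th
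column of \eqref{eq:X} is
\begin{align*}
Xe_j={}&\big(c_1\partial_t\rho+\alpha\nabla_x\cdot(\rho\Omega_1)\big)\Omega_j
+\rho\,(c_1\partial_t+\alpha\,\Omega_1\cdot\nabla_x)\Omega_j\\
&+\beta\,\delta_{j1}\nabla_x\rho
+\gamma\,\big(\nabla_x\cdot(\rho\Omega_j)\big)\Omega_1
+\gamma\rho\,(D\Omega_1)\Omega_j .
\end{align*}
We have $X\Theta^T=\sum_j(Xe_j)\otimes\Omega_j$. Since
$\sum_j\Omega_j\otimes\Omega_j=\Id$ and
$\sum_j\big(\nabla_x\cdot(\rho\Omega_j)\big)\Omega_j=\nabla_x\rho+\rho r$, we get
\begin{align*}
X\Theta^T={}&\big(c_1\partial_t\rho+\alpha\nabla_x\cdot(\rho\Omega_1)\big)\Id
+\rho\,\big[(c_1\partial_t+\alpha\,\Omega_1\cdot\nabla_x)\Theta\big]\Theta^T\\
&+\beta\,\nabla_x\rho\otimes\Omega_1
+\gamma\,\Omega_1\otimes(\nabla_x\rho+\rho r)+\gamma\rho\,D\Omega_1 .
\end{align*}
The first term is symmetric. The second is antisymmetric, as one sees by
differentiating $\Theta\Theta^T=\Id$. Also,
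$D\Omega_1-(D\Omega_1)^T=-\nabla_x\wedge\Omega_1$. Hence
\begin{align*}
X\Theta^T-\Theta X^T
={}&2\rho\,\big[(c_1\partial_t+\alpha\,\Omega_1\cdot\nabla_x)\Theta\big]\Theta^T\\
&+(\beta-\gamma)\,\nabla_x\rho\wedge\Omega_1
-\gamma\rho\,\big(r\wedge\Omega_1+\nabla_x\wedge\Omega_1\big).
\end{align*}
By \eqref{eq:short}, the right-hand side equals
$2c_1\big[\rho(\partial_t+c_2\,\Omega_1\cdot\nabla_x)\Theta
-\mathbb W\Theta\big]\Theta^T$.
\end{proof}

The limit system is now derived, and it remains to put its coefficients in the
stated form. We use the following identities, which are obtained in Appendix
\ref{app:traces} by differentiating \eqref{eq:m1} and \eqref{eq:m2} with respect
to $\Theta$.

\begin{lemma}\label{lem:traces}
We have $\kappa(\beta-\gamma)=c_1$ and
\begin{align}
\kappa\,\langle n-\tau_2\rangle&=n(n-1)\,c_1,\label{eq:t1}\\
\kappa\,\langle\tau_1(n-\tau_2)\rangle&=n(n-1)\,(n\alpha+2\gamma),\label{eq:t2}\\
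\kappa\,\langle\tau_1-\tau_3\rangle&=n(n-1)\,(2\alpha+n\gamma).\label{eq:t3}
\end{align}
\end{lemma}

\begin{lemma}\label{lem:coeff}
The coefficients \eqref{eq:short} are given by \eqref{eq:c12} and
\eqref{eq:c34}.
\end{lemma}

\begin{proof}
The identity $\kappa(\beta-\gamma)=c_1$ gives $c_3=1/(2\kappa)$. Dividing
\eqref{eq:t2} and \eqref{eq:t3} by \eqref{eq:t1}, whose sides are positive, we
find
\[
nc_2-4c_4=\frac{\langle\tau_1(n-\tau_2)\rangle}{\langle n-\tau_2\rangle},
\qquad
2c_2-2nc_4=\frac{\langle\tau_1-\tau_3\rangle}{\langle n-\tau_2\rangle}.
\]
Since $n\geq3$, this system has the unique solution
\[
c_2=\frac{\langle2\tau_3-n\tau_1\tau_2+(n^2-2)\tau_1\rangle}
{n(n^2-4)\,\langle1-\frac1n\tau_2\rangle},\qquad
c_4=\frac{\langle\tau_3-\frac2n\tau_1\tau_2+\tau_1\rangle}
{2(n^2-4)\,\langle1-\frac1n\tau_2\rangle}.
\]
Applying Weyl's formula \eqref{eq:weyl} to these two ratios and to
$c_1=\langle\tau_1\rangle/n$ gives the result.
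\end{proof}

Theorem \ref{thm:main} follows from Proposition \ref{prop:limit} and Lemmas
\ref{lem:moments}(ii), \ref{lem:orient} and \ref{lem:coeff}.

\section{Conclusion and perspectives}\label{sec:conclusion}

The SOHB system of the BGK model follows, in all dimensions at once, from the
first two moments of the von Mises distribution and the product rule. The
argument works because the generalized collision invariant is linear in $A$. It
therefore does not apply as it stands to the Fokker--Planck model of \cite{DF},
where this invariant solves an elliptic system. It would be interesting to find
a similar shortcut there. As in \cite{DDF}, the convergence of $f^\eps$ is a
hypothesis, and proving it is a separate question.

\appendix
\bigskip
\begin{center}\bf\LARGE Appendices\end{center}

\section{The Weyl integration formula}

For $\theta\in[0,2\pi]^p$, let $R_\theta\in\SO$ be block diagonal, with the
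planar rotations of angles $\theta_1,\dots,\theta_p$ as blocks, followed by a
$1$ if $n$ is odd. Weyl's formula \cite[Theorems IX.9.4 and IX.9.5]{Simon}
states that there is a constant $a_n>0$ such that
\[
\int\varphi(A)\,dA=a_n\int_{[0,2\pi]^p}\varphi(R_\theta)\,u_n(\theta)\,d\theta
\]
for every continuous, conjugation-invariant function $\varphi$ on $\SO$. Since
$\Tr(R_\theta^k)=C_n^{(k)}$, every polynomial $q$ satisfies
\begin{equation}\label{eq:weyl}
\langle q(\tau_1,\tau_2,\tau_3)\rangle
=\frac{I\big[q(C_n^{(1)},C_n^{(2)},C_n^{(3)})\big]}{I[1]} .
\end{equation}

\section{Proof of Lemma \ref{lem:moments}}\label{app:moments}

(i) Left invariance of the Haar measure gives
$\int\varphi(A)M_\Theta(A)\,dA=\langle\varphi(\Theta A)\rangle$. For any
orthogonal matrix $U$, of either determinant, $A\mapsto U^TAU$ is a continuous
automorphism of $\SO$. It preserves the trace and, by uniqueness, the Haar
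probability measure. Hence
\begin{equation}\label{eq:conj}
\langle\varphi(U^TAU)\rangle=\langle\varphi(A)\rangle .
\end{equation}
In particular, $\langle A\rangle$ commutes with the sign changes and the
permutations of the coordinates, so it is a multiple of $\Id$. Taking the trace
gives $\langle A\rangle=c_1\Id$, and \eqref{eq:m1} follows.

Now consider the four-linear form on $\mathbb R^n$
\begin{align*}
T(u,v,w,z)={}&\big\langle(u\cdot Av)(w\cdot Az)\big\rangle\\
&-\alpha(u\cdot v)(w\cdot z)-\beta(u\cdot w)(v\cdot z)
-\gamma(u\cdot z)(v\cdot w).
\end{align*}
By \eqref{eq:conj}, it is unchanged when one orthogonal matrix is applied to all
four arguments. Sign changes show that $T_{ijk\ell}=T(e_i,e_j,e_k,e_\ell)$
vanishes unless each index occurs an even number of times. By \eqref{eq:abc},
$T_{1122}=T_{1212}=T_{1221}=0$. Permutations then show that
\[
T(u,v,w,z)=T_{1111}\sum_{i=1}^nu_iv_iw_iz_i .
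\]
But $T(u,u,u,u)$ takes the same value at the unit vectors $e_1$ and
$(e_1+e_2)/\sqrt2$. Thus $T_{1111}=T_{1111}/2$, and $T=0$. Since
$(\Theta A)_{ij}=\Theta^Te_i\cdot Ae_j$, the identity
$T(\Theta^Te_i,e_j,\Theta^Te_k,e_\ell)=0$ is \eqref{eq:m2}.

\medskip\noindent
(ii) When $\kappa=0$, the left-hand side of \eqref{eq:m1} does not depend on
$\Theta$, so $c_1(0)=0$. With primes denoting derivatives in $\kappa$, we have
\[
nc_1=(\log Z)',\qquad
nc_1'=\langle\tau_1^2\rangle-\langle\tau_1\rangle^2>0,
\]
because $\tau_1$ is continuous and not constant. Also $c_1\leq1$, because
$\tau_1\leq n$. For $\eta>0$, the open set $\{\tau_1>n-\eta\}$ contains $\Id$
and so has Haar measure $m_\eta>0$. Thus $Z\geq m_\eta e^{\kappa(n-\eta)}$.
Since $c_1$ increases and $Z(0)=1$,
\[
nc_1(\kappa)\geq\frac1\kappa\int_0^\kappa nc_1(s)\,ds
=\frac{\log Z(\kappa)}{\kappa}\geq n-\eta+\frac{\log m_\eta}{\kappa}.
\]
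Letting $\kappa\to\infty$ and then $\eta\to0$ gives $c_1(\kappa)\to1$. Being
continuous and strictly increasing, $c_1$ maps $[0,\infty)$ bijectively onto
$[0,1)$. \qed

\section{Proof of Lemma \ref{lem:traces}}\label{app:traces}

Summing \eqref{eq:m2} over $k=\ell$, and separately over $j=k$, gives
\begin{align*}
\int\tau_1A\,M_\Theta\,dA
&=\alpha\,(\Tr\Theta)\,\Theta+\beta\,\Id+\gamma\,\Theta^2,\\
\int A^2\,M_\Theta\,dA
&=\alpha\,\Theta^2+\beta\,\Id+\gamma\,(\Tr\Theta)\,\Theta .
\end{align*}
In \eqref{eq:m1} and in these two formulas, put $\Theta=e^{sP}$ with
$P=e_i\wedge e_j$, $i\neq j$, and differentiate at $s=0$. The derivative of
$M_\Theta$ is $\kappa(A_{ij}-A_{ji})M_{\Id}$. Since $\Tr P=0$, the derivatives
of $\Theta$, $(\Tr\Theta)\Theta$ and $\Theta^2$ are $P$, $nP$ and $2P$. As
$P_{ij}=1$, the $(i,j)$ entries give
\begin{equation}\label{eq:SD}
\kappa\,\big\langle(A_{ij}-A_{ji})B_{ij}\big\rangle=
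\begin{cases}
c_1&\text{if }B=A,\\
n\alpha+2\gamma&\text{if }B=\tau_1A,\\
2\alpha+n\gamma&\text{if }B=A^2.
\end{cases}
\end{equation}
The first case with $(i,j)=(1,2)$ is $\kappa(\beta-\gamma)=c_1$. Now sum
\eqref{eq:SD} over the $n(n-1)$ ordered pairs $i\neq j$. Because $A^TA=\Id$, the
sum
\[
\sum_{i\neq j}(A_{ij}-A_{ji})B_{ij}=\Tr\big((A^T-A)B\big)
\]
equals $n-\tau_2$, $\tau_1(n-\tau_2)$ and $\tau_1-\tau_3$ in the three cases.
This proves \eqref{eq:t1}--\eqref{eq:t3}. \qed

\end{document}
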